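\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{propo}[theor]{Proposition}
\newtheorem{defin}[theor]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ep}{\epsilon}

\title{Founder control on the lattice in symmetric perturbations\\ of producer-consumer systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic principle of spatial ecology says that bistability is an artifact of well-mixed models: on a lattice, the stronger of two
competitors should win from any initial density. Lanchier conjectured this for the producer-consumer model in every dimension and for
every range. We prove that, in dimensions three and higher and at long range, the principle fails arbitrarily close to this model.
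We add to the flip rates an arbitrarily small term which is attractive, treats the two types alike, and has all the symmetries of the
lattice. On an open set of parameters meeting the neutral line, each type then dies out from low density, however large its initial
colonies. Flat interfaces stay in place forever, and they continue to do so under every sufficiently small further change of the rates,
including bias and one-way mutations. The latter result holds near every symmetric bistable nonlinear voter model with increasing rates
and long range. The main tool is a stability theorem for infinite stacks of eroders, which need not erase islands in linear time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When each of two species resists invasion by the other, a well-mixed population is taken over by the one that starts with enough of a
lead. Ecologists call this founder control. Durrett and Levin \cite{DL} argued that it disappears when interactions are local:
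somewhere in space the stronger species has a large colony, and this colony expands. The prediction is one of the organizing
principles of the field \cite{D09}, and it has been confirmed for a number of models with fast stirring \cite{DN} or close to the voter
model \cite{CDP}. For the producer-consumer model of Kang and Lanchier \cite{KL}, Lanchier \cite{L} proved it for nearest neighbor
interactions on the line and when one type is almost perfectly selfish, and he conjectured it in all dimensions and for all ranges.

The principle looks safest when the two species are exchangeable up to a small advantage and space has no preferred direction.
Symmetry then leaves the neutral interface no direction in which to move, so any advantage should set it in motion. We show that this
reasoning is wrong in dimensions $d \geq 3$, even for attractive systems.

\subsection*{Model description.}

Configurations are functions $\eta : \Z^d \to \{1,2\}$. Let $\cN = \{y \in \Z^d : 0 < |y_1| + \cdots + |y_d| \leq M\}$. For
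$S \subset \cN$, write $f_i(x,S,\eta)$ for the fraction of the vertices of $x+S$ that have type $i$. A spin system of range $M$ is given
by bounded nonnegative functions $c_i(x,\eta)$ of the restriction of $\eta$ to $x+\cN$: a vertex $x$ that is not of type $i$ becomes so
at rate $c_i(x,\eta)$. The producer-consumer model has rates
$$ c_i(x,\eta) = g_{a_{3-i}}(f_i(x,\cN,\eta)) \qquad \hbox{where} \qquad g_a(u) = \frac{(1-a)\,u}{(1-a)\,u + a\,(1-u)} . $$
The parameter $a_j$ measures how much the resource produced by type $j$ favors type $j$ itself, and the type is called selfish when
$a_j > 1/2$.

We add one mechanism: an individual flanked by two dense stands of the other type suffers a small extra mortality. Let $d \geq 3$ and
$L = \lfloor M/2d \rfloor$, and consider the following subsets of $\cN$:
$$ S_1 = \{0\} \times (3L,4L] \times (L,2L]^{d-2}, \qquad
   S_2 = -\big(\{0\} \times (L,2L] \times (3L,4L] \times (L,2L]^{d-3}\big). $$
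A {\bf flanking pair} is the image of $\{S_1,S_2\}$ under a signed permutation of the coordinates. We will use two facts about these
pairs.
\begin{enumerate}
\item[(P1)] Each pair lies in a hyperplane $\{y_k = 0\}$. For every $l \neq k$, one of its members lies in $\{y_l > L\}$ and the other
 in $\{y_l < -L\}$.
\item[(P2)] Both $S_1$ and $S_2$ lie in $\{y_1 = 0,\ y_2 - y_3 > L\}$.
\end{enumerate}
Set $\chi_i(x,\eta) = 1$ if $f_i(x,S,\eta) \geq 3/4$ for both members $S$ of some flanking pair, and $\chi_i(x,\eta) = 0$ otherwise.
The perturbed model has rates
\begin{equation}
\label{eq:model}
 c_i(x,\eta) = g_{a_{3-i}}(f_i(x,\cN,\eta)) + \ep\,\chi_i(x,\eta).
\end{equation}
Like the original model, it is attractive, has range $M$, has the two constant configurations as absorbing states, and is invariant
under all the automorphisms of the lattice. When $a_1 = a_2$ it is also invariant under the exchange of the types.

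\subsection*{The mean-field approximation.}

Call a function $g : [0,1] \to [0,\infty)$ {\bf bistable} if it is continuous and strictly increasing, $g(0) = 0$, and
$$ (1-u)\,g(u) < u\,g(1-u) \quad \hbox{for all } 0 < u < 1/2 . $$
The inequality holds whenever $g(u)/u$ is strictly increasing. Examples are $g_a$ for $1/2 < a < 1$, the Lotka-Volterra rates
$u + bu^2$ of Neuhauser and Pacala \cite{NP} for $b > 0$, and the $q$-voter rates $u^q$ for $q > 1$. In the neutral system with rates
$g(f_i) + \ep\chi_i$, replacing all local frequencies by the global ones gives
$$ u' = (1-u)\,g(u) - u\,g(1-u) + \ep\,(1-u)\,\ind\{u \geq 3/4\} - \ep\,u\,\ind\{u \leq 1/4\} $$
for the density $u$ of type 2. The last two terms push in the same direction as the first two. For every $\ep \geq 0$, the equilibria
$0$ and $1$ are stable and $1/2$ separates their basins. The perturbation therefore has no qualitative effect on the nonspatial model.

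\subsection*{The stochastic spatial model.}

The first of the following two regimes is the one considered in \cite{L}.

\begin{defin}
For a spin system $(\eta_t)$, we say that
\begin{enumerate}
\item type $i$ {\bf wins} if $P(\eta_t(x) = i) \to 1$ for all $x$ whenever $\eta_0$ has infinitely many type $i$ vertices;
\item there is {\bf founder control} at density $q > 0$ if the following holds for both $i = 1$ and $i = 2$. From the product measure
 in which type $i$ has density at most $q$, we have $P(\eta_t(x) = i) \to 0$ for all $x$. From any configuration with finitely many
 type $i$ vertices, type $i$ almost surely disappears in finite time.
\end{enumerate}
\end{defin}

Under founder control neither type wins, although a product measure contains arbitrarily large colonies of both types. The conjecture
in \cite{L} is that, for $\ep = 0$, type 2 wins as soon as $a_2 > \max(a_1,1/2)$. Our first result shows that this is false for every
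$\ep > 0$ once the range is large.

\begin{theor}
\label{th:founder}
Let $d \geq 3$, $1/2 < a < 1$ and $\ep > 0$. There exist $\rho > 0$ and $M_0$ such that the process \eqref{eq:model} has founder
control at density $\rho$ whenever
$$ M \geq M_0, \qquad |a_1 - a| < \rho \qquad \hbox{and} \qquad |a_2 - a| < \rho . $$
\end{theor}

Note that the size of the parameter region does not shrink as $M \to \infty$. The cause of the phenomenon is that interfaces parallel to
a coordinate hyperplane cannot move. This holds far beyond the family \eqref{eq:model}.

\begin{theor}
\label{th:pinning}
Let $d \geq 3$, let $g$ be bistable, and let $\ep,\delta > 0$. There exist $\rho > 0$, $K_0$ and $M_0$ with the following property.
Consider any spin system of range $M \geq M_0$ such that
\begin{equation}
\label{eq:close}
 |c_i(x,\eta) - g(f_i(x,\cN,\eta)) - \ep\,\chi_i(x,\eta)| \leq \rho \quad \hbox{for all } i, x, \eta .
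\end{equation}
If type $i$ is initially absent from the half-space $\{x_1 > 0\}$, then
$$ P(\eta_t(x) = i) \leq 2\delta \quad \hbox{for all } t \geq 0 \hbox{ and all } x \hbox{ with } x_1 \geq K_0 M . $$
\end{theor}

Condition \eqref{eq:close} allows a bias, spontaneous mutations in one or both directions, and rates that are not attractive. It is
preserved by the symmetries of the lattice, so the theorem applies to every coordinate half-space. Take $\delta < 1/4$ and consider
Ces\`aro limits. Every system satisfying \eqref{eq:close} then has a stationary distribution dominated by type 1, another dominated by
type 2, and others in which each type holds a half-space. In particular, there are attractive spin systems with strictly positive rates
and all the symmetries of the Ising model whose two phases both survive an external field. The ferromagnetic stochastic Ising model
itself is ergodic in every nonzero field \cite[Chapter IV]{Lig}.

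Bistability on an open set of parameters is known in other settings. The main example is Toom's rule \cite{T,BG}. See also
\cite{LGE,BD} for the quadratic contact process and \cite{LR} for squeezing rules. In these examples an asymmetry, either of space or
between the types, gives some flat interfaces a nonzero velocity, and islands shrink at a linear rate. Our reference system has neither
asymmetry, and to our knowledge the mechanism below is new. We stress what is not proved here: the conjecture of \cite{L} for $\ep = 0$
remains open, and we say nothing about $d \leq 2$ or short ranges. The theorems do show that the conjecture cannot follow from
attractiveness, symmetry and bistability, nor from any argument that tolerates a small change of the rates uniformly in the range.

The mechanism is as follows. Across an interface orthogonal to the first axis, each lattice hyperplane has its own density. Flanking
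pairs inside the hyperplane give it two locally stable states when this density is close to $1/4$ or to $3/4$: flanking is either on or
off. The interface can move only if hyperplanes switch. By (P1), a bounded region where flanking is on shrinks along the coordinate
axes. By (P2), a bounded region where it is off shrinks along the diagonals. Thus no finite nucleus can switch a hyperplane in either
direction. Within one hyperplane, this is the squeezing mechanism of \cite{T,LR}.

The difficulty is that a nucleus which shrinks in one direction grows in another, and is protected from erosion wherever a second
nucleus sits on top of it. The natural bound on the lifetime of a pile of nuclei is exponential in its height. Toom's theorem and its
extension to finitely many levels by G\'acs and T\"orm\"a \cite{GT} do not cover this situation, and slow eroders can be unstable
\cite{MT}. We prove the required stability theorem by a renormalization in the style of G\'acs and Reif \cite{GR}, in which the layers
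are thickened at each scale.

Section \ref{sec:profile} constructs a family of density profiles. Section \ref{sec:stack} proves the stability theorem and can be read
on its own. Sections \ref{sec:comparison} and \ref{sec:extinction} prove Theorems \ref{th:pinning} and \ref{th:founder}. Throughout,
$|\cdot|$ is the sup norm and $B(x,r)$ is the corresponding closed ball.

\section{Hysteresis of flat interfaces}
\label{sec:profile}

Fix a bistable $g$ and $\ep > 0$. In this section we construct upper bounds for the density of type 2 as a function of $s = x_1/M$.
None of the constants depends on $M$. Let
$$ J(s) = (d/2)\,(1-|s|)_+^{d-1} \qquad \hbox{and} \qquad \Phi_r(h) = \frac{g(h)+r}{g(h)+r+g(1-h)} . $$
The kernel $J$ is the limiting density of $y_1/M$ for $y$ uniform in $\cN$. Bistability says that $\Phi_0(h) < h$ on $(0,1/2)$, and we
have $\Phi_0(1-h) = 1-\Phi_0(h)$. At the point of $(1/2,1)$ where $\Phi_0 = 3/4$ we have $\Phi_\ep > 3/4$. We may therefore fix $h_-$
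and $h_+$ with
\begin{equation}
\label{eq:window}
 1/2 < 1-h_- < h_+ < 1 \qquad \hbox{and} \qquad \Phi_0(h_+) < 3/4 < \Phi_\ep(1-h_-) .
\end{equation}
For $0 \leq \gamma \leq 1$ with $2\gamma < g(1-h_+)$, define
\begin{align*}
 \beta(h) & = g(h) + \gamma + \ep\,\ind\{h \geq h_+\}, \\
 \mu(h) & = (g(1-h)-\gamma)\,\ind\{g(1-h) > 2\gamma\} + \ep\,\ind\{h < h_-\}, \qquad \Psi = \frac{\beta}{\beta+\mu} .
\end{align*}
These will bound the birth and death rates of type 2 when its local frequency is at most $h$. The functions $\beta$, $-\mu$ and $\Psi$
are nondecreasing and right-continuous. Moreover $\Psi(1) = 1$, and $\mu$ is either zero or at least $\gamma$.

\begin{lemma}
\label{lem:integral}
For every small $\delta > 0$ there is $\gamma > 0$ such that the left limits of $\Psi$ at $h_+$ and $h_-$ are smaller than $3/4$ and
$1/4$ respectively, $\Psi < \delta$ on $[0,\delta']$ for some $\delta' > \delta$, and
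\begin{equation}
\label{eq:integral}
 \int_\delta^u \big(\max(\Psi(h),\delta) - h\big)\,dh < 0 \quad \hbox{for all } \delta < u \leq 1 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\gamma = 0$. Then $\Psi(h)$ equals $1-\Phi_\ep(1-h)$ on $[0,h_-)$, equals $\Phi_0(h)$ on $[h_-,h_+)$, and equals
$\Phi_\ep(h)$ on $[h_+,1]$. The bounds on the left limits follow from \eqref{eq:window}. Also $\Psi(h) < h$ on $(0,1/2)$ and
$\Psi(h) > h$ on $(1/2,1)$, which gives $\delta'$. If $h_+$ were equal to $1-h_-$, we would have $\Psi(h)+\Psi(1-h) = 1$ almost
everywhere. Hence
$$ \int_0^1 (\Psi(h)-h)\,dh = -\int_{1-h_-}^{h_+} (\Phi_\ep - \Phi_0)(h)\,dh < 0 . $$
For small $\delta$, the integral in \eqref{eq:integral} is therefore negative at $u = 1$. It is strictly decreasing on $[\delta,1/2]$
and increasing on $[1/2,1]$, so it is negative on $(\delta,1]$. Finally, $\Psi$ converges uniformly as $\gamma \to 0$. For small
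$\gamma$ the bounds on the left limits and on $[0,\delta']$ persist, the integrand is still $\delta - h$ on $[\delta,\delta']$, and
\eqref{eq:integral} persists on $[\delta',1]$.
\end{proof}

Fix such $\delta < 1/4$ and $\gamma$. The next lemma produces a valley in the density of type 2 whose walls tend to move outwards. The
integral criterion behind it is classical \cite{WKN,KRU}.

\begin{lemma}
\label{lem:valley}
There are $K,\sigma > 0$ and an even function $V : \R \to [\delta,1]$ such that $H = J * V$ is nondecreasing on $[0,\infty)$, equals
$\delta$ on $[-2,2]$, equals $1$ outside $(-K,K)$, and satisfies
\begin{equation}
\label{eq:valley}
 \Psi(H(s+r)) \leq V(s) \quad \hbox{for all } s \in \R \hbox{ and } |r| \leq \sigma .
\end{equation}
\end{lemma}

\begin{proof}
Write $\bar\Psi = \max(\Psi,\delta)$. Let $U_0$ equal $1$ on $(-\infty,0]$ and $\delta$ elsewhere, and let
$$ U_{k+1} = \min\big(U_0,\bar\Psi(J*U_k)\big). $$
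Each $U_k$ is nonincreasing and equals $1$ on $(-\infty,-k]$. The sequence decreases to a limit $U_\infty$, and by right-continuity
$U_\infty \leq \bar\Psi(G)$, where $G = J*U_\infty$. Let $u = U_\infty(-\infty)$ and let $\nu = -dU_\infty$, a measure of mass
$u-\delta$. Since $J$ is even,
$$ \int (U_\infty-\delta)\,(-G')\,ds = \iint \Big(\int_{-\infty}^{r-r'} J\Big)\,\nu(dr)\,\nu(dr') = \frac{(u-\delta)^2}{2} . $$
It follows that
$$ \int_\delta^u h\,dh = \int U_\infty\,(-G')\,ds \leq \int \bar\Psi(G)\,(-G')\,ds = \int_\delta^u \bar\Psi(h)\,dh , $$
and \eqref{eq:integral} forces $u = \delta$. Thus $J*U_k \to \delta$ pointwise. Since $\bar\Psi = \delta$ on $[0,\delta']$, for every $s$
we have $\bar\Psi(J*U_k) = \delta$ on $[s,\infty)$ for all large $k$. Taking $s = 0$ gives $k_0$ such that $U_{k+1} = \bar\Psi(J*U_k)$ for
$k \geq k_0$. Taking $s = -k_0-1$ gives $N \geq 1$ such that $U_{k_0+N} \leq U_{k_0}(\cdot+1)$. The function
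$$ U(s) = \min_{0 \leq i < N} U_{k_0+i}(s-i/N) $$
is nonincreasing, equals $1$ near $-\infty$ and $\delta$ near $+\infty$, and satisfies
$$ \Psi(J*U(s)) \leq \min_{0 \leq i < N} U_{k_0+i+1}(s-i/N) \leq U(s+1/N) . $$
Translate $U$ so that $U = \delta$ on $[-3,\infty)$, and set $V(s) = U(-|s|)$. Then $H(s) = (J*U)(-|s|)$, and \eqref{eq:valley} holds for
any $\sigma \leq 1/N$.
\end{proof}

We now move the valley in small steps, shifting the birth rates and the death rates in turn. For $j \in \Z$ let
$s_j = \sigma\lceil j/2 \rceil$ and $s'_j = \sigma\lfloor j/2 \rfloor$, and define
$$ \beta_j(s) = \beta(H(s-s_j)), \qquad \mu_j(s) = \mu(H(s-s'_j)), \qquad p_j = \frac{\beta_j}{\beta_j+\mu_j} . $$
If $|i-j| = 1$, then either $s_i = s_j$ or $s'_i = s'_j$.

\begin{lemma}
\label{lem:levels}
If $\sigma$ is small enough, there is $\alpha > 0$ such that, for all $s$ and $j$,
\begin{enumerate}
\item[(a)] $J*p_i(s) \leq \min(H(s-s_j),H(s-s'_j))$ whenever $|i-j| \leq 1$;
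\item[(b)] $p_j(s) \leq 3/4-2\alpha$ whenever $H(s-s_j) < h_+$;
\item[(c)] $p_j(s) \leq 1/4-2\alpha$ whenever $H(s-s'_j) < h_-$;
\item[(d)] $p_j(s) \leq \delta$ whenever $j$ is even and $|s-s_j| \leq 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $p_i(s) \leq \Psi(\max(H(s-s_i),H(s-s'_i)))$, and the four numbers $s_i,s'_i,s_j,s'_j$ are within $\sigma$ of each other. By
\eqref{eq:valley}, $p_i(s) \leq \min(V(s-s_j),V(s-s'_j))$, and convolution gives (a). Next, $H$ is uniformly continuous, $\mu$ is
continuous at $h_+$, and $\beta$ is continuous at $h_-$. So (b) and (c) follow for small $\sigma$ from the bounds on the left limits in
Lemma \ref{lem:integral}. In case (d), $p_j(s) = \Psi(\delta)$.
\end{proof}

From now on we assume also that $\sigma \leq 1/4d$, that $\alpha \leq \delta$, and that $g$ varies by at most $\gamma/2$ on intervals of
length $2\alpha$.

\section{Stability of stacks of eroders}
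\label{sec:stack}

In this section, points are space-time points $u = (z,t) \in \R^{d-1} \times \R$, and there is one copy of space-time for each layer
$j \in \Z$. In the application, $A_j$ will be the set of places where type 2 exceeds the $j$th valley. A {\bf defect} is a pair $(x,I)$,
where $x \in \Z^d$ is a space-time point and $I$ is a finite interval of layers. Families of defects are assumed to be locally finite.
Given a time step $T$, a {\bf predecessor} of $(z,t)$ is a point $(z',t-T)$ with $|z'-z| \leq T$.

\begin{defin}
Let $T$ be a positive integer and $0 < v \leq 1$. Sets $A_j \subset \R^{d-1} \times \{0,T,2T,\ldots\}$, $j \in \Z$, form a
{\bf $(T,v)$-stack} with defects $\cD$ if there are linear forms $\ell_{j,1}$ and $\ell_{j,-1}$ on $\R^{d-1}$, of norm at most one, with
the following property. Let $u = (z,t) \in A_j$ with $t > 0$, and suppose that no $(x,I) \in \cD$ has $j \in I$ and $|x-u| \leq 6T$. Then
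\begin{enumerate}
\item[(S1)] $u$ has a predecessor in $A_j$;
\item[(S2)] if $e \in \{1,-1\}$ and $u$ has no predecessor in $A_{j+e}$, then for each of the two signs, $u$ has a predecessor
 $(z',t-T) \in A_j$ with $\pm\ell_{j,e}(z'-z) \geq vT$.
\end{enumerate}
\end{defin}

Thus a layer spreads at bounded speed, and it is squeezed in some direction unless it is covered on both sides. The direction may depend
on the layer. Identify the defect $(x,\{j\})$ with the point $(x,j) \in \Z^{d+1}$.

\begin{propo}
\label{prop:stack}
There is $C = C(d)$ such that the following holds. Let $v \leq 1/2$ and $p \leq v^C$, and let $\cD \subset \Z^{d+1}$ be a random set with
$P(F \subset \cD) \leq p^{|F|}$ for all finite $F$. Then there are events $E(y,r)$, for $y \in \Z^{d+1}$ and integers $r \geq 1$, which
are determined by $\cD \cap B(y,r)$ and satisfy
\begin{equation}
\label{eq:moment}
 \sum_{r \geq 1} r^{d+2}\,\sup_y P(E(y,r)) \leq C p^{1/C} ,
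\end{equation}
with this property. For every $(1,v)$-stack with defects $\cD$, and every $j$ such that no $A_i$ with $i \geq j$ has a point at time zero,
each $(u,j)$ with $u \in A_j$ lies in a ball $B(y,r)$ for which $E(y,r)$ occurs.
\end{propo}

\subsection*{Erosion of one layer.}

We first show that a single disturbance either disappears quickly or slightly delays a retreating front.

\begin{lemma}
\label{lem:layer}
Let $A$ be a set of points with times in $\{t_0,t_0+T,\ldots\}$, let $B = B(x,r)$ with $r \geq T$, and let $\ell$ have norm at most one.
Suppose that every $(z,t) \in A \setminus B$ with $t > t_0$ has, for each sign, a predecessor $(z',t-T) \in A$ with
$\pm\ell(z'-z) \geq vT$. Let $\phi(z,t) = \ell(z)+vt+c$, and suppose that $\phi \leq 0$ on the points of $A \setminus B$ at time $t_0$.
Then every $u \in A$ satisfies
$$ \phi(u) \leq 17r/v \qquad \hbox{or} \qquad |u-x| \leq 17r/v . $$
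In particular, if $A \setminus B$ has no point at time $t_0$, then $A \subset B(x,17r/v)$.
\end{lemma}

\begin{proof}
Translate so that $x = 0$, and put $N = 6/v$. From a point of $A$, follow predecessors of a fixed sign until reaching $B$ or time $t_0$.
Call this a plus path or a minus path. Since $\phi$ does not decrease along a plus path, the plus path from a point $(z,t) \in A$ with
$\phi(z,t) > 0$ ends in $B$. Every such point therefore satisfies
\begin{equation}
\label{eq:cone}
 t \geq -r, \qquad |z| \leq t+2r, \qquad \ell(z)+vt \leq 2r .
\end{equation}
If $\phi(0) \leq (2N+3)r$, the last inequality gives $\phi \leq (2N+5)r \leq 17r/v$ on $A$.

Suppose now that $\phi(0) > (2N+3)r$. By \eqref{eq:cone}, it is enough to show that no point of $A$ with $\phi > 0$ has time larger than
$Nr$. Otherwise, its plus path contains a point $(z',t')$ with $\phi > 0$ and $Nr < t' \leq (N+1)r$. By \eqref{eq:cone},
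$|z'| \leq (N+3)r$ and $\ell(z') < -4r$. Since $B$ meets $A$ we have $t_0 \leq r$, so the minus path from $(z',t')$ contains a point
$(z'',t'')$ with $r < t'' \leq 2r$. This point has $\ell(z'') < -4r$ and $|z''| \leq (2N+3)r$. The second bound gives
$\phi(z'',t'') > 0$, so $|z''| \leq 4r$ by \eqref{eq:cone}, a contradiction. The last statement follows by letting $c \to \infty$.
\end{proof}

\subsection*{Renormalization.}

Consider a $(T,v)$-stack with defects $\cD$. Let $m \geq 2$ and $\Lambda \geq 40/v$ be integers, and set
$$ \tau = \Lambda^{2m+2}\,T, \qquad T' = \Lambda^{7m}\,T, \qquad v' = v-\Lambda^{-m} . $$
Let $A_i^\circ$ be $A_i$ with the balls $B(x,\tau)$ removed, for all $(x,I) \in \cD$ with $i \in I$. The new layer $A'_j$ consists of the
points of $\bigcup_{|i-j| \leq m} A_i^\circ$ whose time is a multiple of $T'$.

To define the new defects, call two defects $(x,I)$ and $(x',I')$ adjacent if $|x-x'| \leq 4T'$ and the distance between $I$ and $I'$ is
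at most $2m+2$. This is a locally finite graph. Go through its edges in some order, deleting an edge whenever both of its endpoints still
have another one. What remains partitions the nonisolated defects into stars, each with a center and at least one other member. The
family $\cD'$ is made of the following defects.
\begin{enumerate}
\item An isolated $(x,I)$ gives $(x,I')$, where $I'$ is $I$ shortened by $m-1$ layers at each end. It is discarded if $I'$ is empty.
\item A star with center $(x,I)$ gives $(x,I')$, where $I'$ is the smallest interval containing the intervals of all its members,
 extended by $m+1$ layers at each end.
\end{enumerate}

\begin{lemma}
\label{lem:renormalize}
The sets $A'_j$ form a $(T',v')$-stack with defects $\cD'$.
\end{lemma}

\begin{proof}
Let $u = (z,t) \in A'_j$ with $t > 0$, and suppose that no defect of $\cD'$ containing $j$ is within distance $6T'$ of $u$. Put
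$t_0 = t-T'$ and
$$ \Delta = \{(z',t') : t_0 \leq t' \leq t,\ |z'-z| \leq t-t'\} . $$
The base of $\Delta$ is the set of predecessors of $u$ for the step $T'$. Only the defects of $\cD$ that are within $2T'$ of $u$ and meet
the layers $[j-m-1,j+m+1]$ can affect these layers in $\Delta$. Such a defect is not in a star, since the star would give a defect of
$\cD'$ of the kind we have excluded. Any two of them would be adjacent. Hence there is at most one, say $(x,I)$, and it is isolated. If
there is none, take $x = u$ and $I = \varnothing$. Since $j$ is not in the shortened interval, there is a layer $j_0 \notin I$ with
$|j_0-j| \leq m-1$.

Let $r = \tau$ if $B(x,\tau)$ contains points at time $t_0$, and $r = 6T$ otherwise. In both cases, the points of $A_i \setminus A_i^\circ$
in the base of $\Delta$ lie in $B(x,r)$. Moreover,
\begin{equation}
\label{eq:far}
 u \in A_i^\circ \ \hbox{ and } \ i \in I \quad \hbox{imply} \quad |u-x| > \Lambda^{2m+1}r .
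\end{equation}
Indeed, $|u-x| > \tau \geq \Lambda^{2m+1}r$ if $r = 6T$, and $|u-x| \geq T'-\tau > \Lambda^{2m+1}r$ if $r = \tau$.

We claim that if $|j'-j| \leq 1$ and $A'_{j'}$ misses the base of $\Delta$, then
\begin{equation}
\label{eq:confined}
 A_i \cap \Delta \subset B(x,\Lambda^{2m}r) \quad \hbox{and} \quad u \notin A_i^\circ \qquad \hbox{for all } i \in [j'-m,j'+m] .
\end{equation}
If $i \notin I$, then $A_i$ misses the base, so $A_i \cap \Delta$ is empty by (S1). This applies to $j_0$, which is in the window. Suppose
that a layer of the window is contained, within $\Delta$, in $B(x,r')$ for some $r' \geq r$. The next layer of the window then satisfies
the conclusion of (S2) outside $B(x,2r')$, and its points in the base lie in $B(x,r)$. By Lemma \ref{lem:layer}, it is contained, within
$\Delta$, in $B(x,\Lambda r')$. Every layer of the window is reached from $j_0$ in at most $2m$ steps, which proves the inclusion. The
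second assertion follows from \eqref{eq:far} if $i \in I$, and has been shown if $i \notin I$.

Taking $j' = j$ in \eqref{eq:confined} proves (S1) for the new stack. To prove (S2), suppose that $A'_{j+e}$ misses the base. By
\eqref{eq:confined} with $j' = j+e$, we must have $u \in A_i^\circ$ for $i = j-em$, and $A_{i+e} \cap \Delta \subset B(x,\Lambda^{2m}r)$.
Thus $A_i \cap \Delta$ satisfies the conclusion of (S2), with the form $\ell_{i,e}$, outside $B = B(x,2\Lambda^{2m}r)$. Let
$\ell = \pm\ell_{i,e}$. We need a point $(z',t_0) \in A_i^\circ \cap \Delta$ with $\ell(z'-z) \geq v'T'$. Note that
\begin{equation}
\label{eq:slack}
 (v-v')\,T' = \Lambda^{6m}\,T > \Lambda^{2m+1}r .
\end{equation}

If $i \notin I$, go down from $u$ using (S2) outside $B$ and (S1) inside $B$. Compared with a gain of $vT$ at every step, the steps inside
$B$ lose at most $10\Lambda^{2m}r$ in total. By \eqref{eq:slack}, the endpoint is as required. If $i \in I$ and there is no such point,
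Lemma \ref{lem:layer} applies to $A_i \cap \Delta$ and $B$ with
$$ \phi(z',t') = \ell(z'-z) + v\,(t'-t_0) - v'T' . $$
It gives $\phi(u) \leq \Lambda^{2m+1}r$ or $|u-x| \leq \Lambda^{2m+1}r$. The first contradicts \eqref{eq:slack} and the second
contradicts \eqref{eq:far}.
\end{proof}

\subsection*{Counting defects.}

Start from a $(1,v)$-stack with $v \leq 1/2$, and let $\Lambda = \lceil 80/v \rceil$. Apply Lemma \ref{lem:renormalize} repeatedly, with
$m_k = k+2$ at step $k \geq 0$. The speeds stay above $v/2$, so this is legitimate. We obtain stacks $(A_j^{(k)})$ with time steps $T_k$
and defects $\cD_k$, where $T_{k+1} \leq \Lambda^{7m_k^2}$ and $\cD_k$ depends only on $\cD_0 = \cD$. Write $r_k = m_0+\cdots+m_{k-1}$.

Each defect of $\cD_k$ descends from a set of defects of $\cD$, and these sets are disjoint for distinct defects. We record what they must
contain by deterministic families $\cF_k(x,I)$ of finite subsets of $\Z^{d+1}$. The family $\cF_0(x,I)$ has the single member $\{(x,j)\}$
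if $I = \{j\}$, and is empty otherwise. With $m = m_k$, the family $\cF_{k+1}(x,I)$ consists of
\begin{enumerate}
\item the members of $\cF_k(x,I^+)$, where $I^+$ is $I$ extended by $m-1$ layers at each end;
\item the disjoint unions of two or three sets $F_i \in \cF_k(x_i,I_i)$, where
 $$ x_1 = x, \qquad |x_i-x| \leq 4T_{k+1}, \qquad I_i \subset I, \qquad \textstyle\sum_i |I_i| \geq |I|-8m . $$
\end{enumerate}
By induction, the ancestors of any $(x,I) \in \cD_k$ include a member of $\cF_k(x,I)$. Indeed, from a star we can select two or three
members that include the center and reach its lowest and highest layers. The two gaps and the extension account for at most
$2(2m+1)+2m+2 \leq 8m$ layers. Let
$$ w_k(n) = \sup_{x,\ |I| = n} \ \sum_{F \in \cF_k(x,I)} p^{|F|} . $$

\begin{lemma}
\label{lem:count}
Let $\theta = p^{1/402}$ and assume that $\theta \leq \Lambda^{-100d}$. Then
$$ w_k(n) \leq \theta^{\,b_k+\lambda_k n} \qquad \hbox{where} \qquad b_k = 400+\frac{k(k+1)}{2}, \quad \lambda_k = 1+\frac{1}{k+1} . $$
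\end{lemma}

\begin{proof}
The bound holds for $k = 0$. Assume it for $k$ and write $m = m_k$. There are at most $n^2$ choices for each $I_i$, so
$$ w_{k+1}(n) \leq \theta^{\,b_k+\lambda_k(n+2m-2)} + 2n^6\,(9T_{k+1})^{2d}\,\theta^{\,2b_k+\lambda_k n-16m} . $$
We have $b_{k+1} = b_k+m-1$, $b_k \geq 17m+m^2/4$ and $\lambda_k-\lambda_{k+1} \geq m^{-2}$. After division by
$\theta^{\,b_{k+1}+\lambda_{k+1}n}$, the first term is at most $\theta$. The second is at most
$$ 2n^6 e^{-n/m^2}\,(9T_{k+1})^{2d}\,\theta^{\,m^2/4} \leq 2\,(6m^2)^6\,\Lambda^{16dm^2}\,\Lambda^{-25dm^2} \leq 1/2 . \qedhere $$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stack}]
For $C$ large, Lemma \ref{lem:count} applies. Let $u = (z,t) \in A_j$ and put $j_k = j+r_k$. We claim that, for some $k$, there is
$(x,I) \in \cD_k$ with $j_k \in I$ and $|x-u| \leq 2T_{k+1}$.

Suppose not. Starting from $u_0 = u$, we construct points $u_k \in A^{(k)}_{j_k}$ in the backward cone of $u$, at the times
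$T_k\lfloor t/T_k \rfloor$. From $u_k$, use (S1) to go down to the time $T_{k+1}\lfloor t/T_{k+1} \rfloor$. The path stays within $T_{k+1}$
of $u$, so it meets no defect, and its endpoint $u_{k+1}$ is not in a removed ball. Since $j_{k+1} = j_k+m_k$, this endpoint belongs to
$A^{(k+1)}_{j_{k+1}}$. For large $k$, the point $u_k$ has time zero. But $A^{(k)}_{j_k} \subset \bigcup_{i \geq j} A_i$, which has no such
point. This proves the claim.

To each triple $(k,x,I)$ associate the ball of $\R^{d+1}$ with center $(x,\min I)$ and radius $|I|+2T_{k+1}$. For the triple given by the
claim, this ball contains $(u,j)$. The ball also contains every member of $\cF_k(x,I)$, since by induction its points are within $5T_k$ of
$x$ and within $r_k$ layers of $I$. Let $E(y,r)$ be the event that $\cD$ contains a member of $\cF_k(x,I)$ for some triple whose ball is
$B(y,r)$. The left side of \eqref{eq:moment} is at most
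$$ \sum_{k \geq 0}\ \sum_{n \geq 1}\ (3nT_{k+1})^{d+2}\,\theta^{\,b_k+n} \leq C\theta , $$
because $T_{k+1}^{d+2}\,\theta^{\,m_k^2/4} \leq 1$ and $b_k \geq 17m_k+m_k^2/4$.
\end{proof}

\section{Pinning of flat interfaces}
\label{sec:comparison}

We now prove Theorem \ref{th:pinning}. We may assume that $i = 2$ and that $\delta$ is small. Take the constants of Section
\ref{sec:profile}, and consider a spin system satisfying \eqref{eq:close} with $\rho = \gamma/2$. Below, $M$ is large, and $c$ and $C$ are
positive constants independent of $M$.

\subsection*{Coupling with independent vertices.}

Let $\Gamma = g(1)+\ep+1$. Attach to each vertex two independent Poisson processes of unit intensity on $\R \times [0,\Gamma]$, whose points
are called birth marks and death marks. At a birth mark $(t,h)$ with $t > 0$, vertex $x$ is set to type 2 if the height $h$ is at most
$c_2(x,\eta_{t-})$. At a death mark, it is set to type 1 if $h \leq c_1(x,\eta_{t-})$. This constructs $(\eta_t)$.

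For each $j$, let $(\zeta^j_t)$ be the stationary process obtained from the same marks, at all real times, with $c_2$ and $c_1$ replaced by
$\beta_j(x_1/M)$ and $\mu_j(x_1/M)$. Its vertices are independent, and $x$ has type 2 with probability $p_j(x_1/M)$. At a given time, call
$x$ a {\bf $j$-violation} if $\eta(x) > \zeta^j(x)$, and call it {\bf $j$-tame} if
$$ c_2(x,\eta) \leq \beta_j(x_1/M) \qquad \hbox{and} \qquad c_1(x,\eta) \geq \mu_j(x_1/M) . $$
A vertex can become a $j$-violation only at one of its marks, and only if it is not $j$-tame just before. Violations occur only where
$\mu_j > 0$, hence in the slab $|x_1/M-s'_j| \leq K$. Write $x^\perp = (x_2,\ldots,x_d)$ and $W = M^{d+3}$, and define
$$ A_j = \{(x^\perp/W,\,n) : n \geq 0 \hbox{ is an integer and } x \hbox{ is a $j$-violation at time } nM\} . $$

\subsection*{Block construction.}

For $y \in \Z^{d-1}$, $n \geq 1$ and $j \in \Z$, let
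$$ Q = \{x \in \Z^d : |x_1/M-s_j| \leq K+1,\ |x^\perp-Wy| \leq 3W\} . $$
We say that $(y,n,j)$ is {\bf good} if the following three conditions hold.
\begin{enumerate}
\item[(G1)] For all $x \in Q$, $t \in [(n-1)M,nM]$ and $|i-j| \leq 1$, and for $S$ equal to $\cN$ or to a member of a flanking pair,
 $f_2(x,S,\zeta^i_t)$ exceeds its mean by at most $\alpha$.
\item[(G2)] Every vertex within distance $M$ of $Q$ has a birth mark of height at most $\gamma$ during $((n-2)M,(n-1)M)$ and a death mark of
 height at most $\gamma$ during $((n-1)M,nM)$.
\item[(G3)] There is no sequence of more than $W/2M$ marks in $Q$, at increasing times in $[(n-1)M,nM]$, such that consecutive marks are at
 neighboring vertices.
\end{enumerate}
Let $\cD$ be the set of triples that are not good.

\begin{lemma}
\label{lem:good}
We have $P(F \subset \cD) \leq e^{-cM|F|}$ for all finite $F$.
\end{lemma}

\begin{proof}
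The size of $Q$ is polynomial in $M$. Each set $S$ in (G1) has at least $L$ vertices. At a fixed time, Hoeffding's inequality bounds the
probability of an excess $\alpha/2$ by $e^{-cM}$. If (G1) fails, there is such an excess at time $(n-1)M$ or just before a mark in $x+S$,
and the expected number of such marks is at most $2\Gamma|S|Me^{-cM}$. Condition (G2) fails with probability at most $2e^{-\gamma M}$ per
vertex. The expected number of sequences of $N$ marks as in (G3) is at most $|Q|\,(2\Gamma M|\cN|)^N/N!$, which is at most $|Q|\,2^{-N}$
when $N > M^{d+2}/2$. So each triple belongs to $\cD$ with probability at most $e^{-cM}$.

Since $\beta_i \geq \gamma$, the birth marks in (G2) erase the earlier history of the processes $\zeta^i$. Goodness therefore depends only on
the marks within distance $M$ of $Q$ during $[(n-2)M,nM]$. The range of dependence of $\cD$ is thus bounded uniformly in $M$, and every $F$
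contains at least $|F|/C$ independent triples.
\end{proof}

\begin{lemma}
\label{lem:step}
The sets $A_j$ form a $(1,L/2W)$-stack with defects $\cD$. Moreover, suppose that $(y,n,j)$ is good, that $|z-y| \leq 1$, and that $(z,n)$
has no predecessor in $A_j$. Then
\begin{equation}
\label{eq:below}
 \eta_t(x) \leq \zeta^j_t(x) \quad \hbox{whenever } |x^\perp-Wz| \leq W/2 \hbox{ and } (n-1)M \leq t \leq nM .
\end{equation}
\end{lemma}

\begin{proof}
Let $(y,n,j)$ be good and $|z-y| \leq 1$. We treat two situations together.
\begin{itemize}
\item For \eqref{eq:below}, which implies (S1), let $i = j$ and $\Pi = \Pi_0 = \Z^d$.
\item For (S2), let $i = j \pm 1$. Up to a sign, which is arbitrary, let $\ell(x^\perp) = x_2$ if $s'_i = s'_j$, and
 $\ell(x^\perp) = (x_2-x_3)/2$ if $s_i = s_j$. Let
 $$ \Pi = \{x : \ell(x^\perp-Wz) \geq L/2\} \qquad \hbox{and} \qquad \Pi_0 = \{x : \ell(x^\perp-Wz) \geq 0\} . $$
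\end{itemize}
Call a vertex {\bf dirty} if it is an $i$-violation, or a $j$-violation lying in $\Pi$. Assume that no vertex with $|x^\perp-Wz| \leq W$ is
dirty at time $(n-1)M$. We must prove \eqref{eq:below} in the first situation, and $(z,n) \notin A_j$ in the second.

The main step is the following claim, valid at all times in $[(n-1)M,nM]$. If $x \in Q$ has no dirty neighbor, then $x$ is $i$-tame, and
it is also $j$-tame if $x \in \Pi_0$.

To prove it, let $s = x_1/M$, and let $k = i$, or $k = j$ with $x \in \Pi_0$. We have $\eta \leq \zeta^i$ on $x+\cN$. The functions $p_i$
have uniformly bounded variation, so the mean of $f_2(x,\cN,\zeta^i)$ is within $\alpha$ of $J*p_i(s)$. By (G1), Lemma
\ref{lem:levels}(a), the choice of $\alpha$ and \eqref{eq:close},
$$ c_2(x,\eta) \leq g(H(s-s_k))+\gamma+\ep\chi_2(x,\eta), \qquad c_1(x,\eta) \geq g(1-H(s-s'_k))-\gamma+\ep\chi_1(x,\eta) . $$
It remains to check the flanking terms. We take $k = i$ first and then $k = j$.

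{\em Births: if $H(s-s_k) < h_+$, then $\chi_2 = 0$.} By symmetry, assume that $s \leq s_k$. By (P1), a flanking pair that is not contained
in the first coordinate hyperplane has a member $S$ on which the first coordinate is in $(L,M]$. Since $\sigma \leq L/M$, every
$x' \in x+S$ satisfies $|x'_1/M-s_i| \leq \max(|s-s_k|,2)$, and so $H(x'_1/M-s_i) < h_+$. By Lemma \ref{lem:levels}(b) and (G1),
$f_2(x,S,\eta) \leq f_2(x,S,\zeta^i) < 3/4$. Now consider a pair contained in the first coordinate hyperplane. By the same two facts, it is
enough to find a member $S$ with $\eta \leq \zeta^k$ on $x+S$. This is automatic for $k = i$. For $k = j$ and $s_i = s_j$, the assertion is
the one already proved for $k = i$. Otherwise $\ell = \pm x_2$, and (P1) gives a member with $x+S \subset \Pi$, where
$\eta \leq \zeta^j$.

{\em Deaths: if $H(s-s'_k) < h_-$, then $\chi_1 = 1$.} By Lemma \ref{lem:levels}(c) and (G1), it is enough to find a pair in the first
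coordinate hyperplane with $\eta \leq \zeta^k$ on $x+S$ for both members $S$. This is automatic for $k = i$. For $k = j$ and
$s'_i = s'_j$, the assertion is the one already proved. Otherwise $\ell = \pm(x_2-x_3)/2$, and by (P2) the translate by $x$ of
$\{S_1,S_2\}$ or of $\{-S_1,-S_2\}$ lies in $\Pi$. This proves the claim.

By the claim, a vertex of $Q$ can become dirty only at one of its marks, and only if it has a dirty neighbor. Dirty vertices with
$|x^\perp-Wz| \leq W$ lie in $Q$ and were not dirty at time $(n-1)M$. Tracing back a dirty vertex with $|x^\perp-Wz| \leq W/2$ would
therefore give a sequence of marks excluded by (G3). So there is no such vertex during the time interval, and in the first situation
this is \eqref{eq:below}.

In the second situation, it follows that every $x \in Q$ with $x^\perp = Wz$ is $j$-tame during the whole interval. If
$\mu_j(x_1/M) = 0$, then $x$ is never a $j$-violation. Otherwise $\mu_j(x_1/M) \geq \gamma$, so the death mark in (G2) sets $x$ to type 1,
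and being tame it cannot become a $j$-violation afterwards. Hence $(z,n) \notin A_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pinning}]
The speed $v = L/2W$ is polynomially small in $M$, while $p = e^{-cM}$. So Proposition \ref{prop:stack} applies for large $M$. Let
$x_1 \geq (K+1)M$ and $(n-1)M \leq t \leq nM$ with $n \geq 1$. Choose an even $j$ with $|x_1/M-s_j| \leq \sigma$, and $y \in \Z^{d-1}$ with
$|y-x^\perp/W| \leq 1$. For all $i \geq j$ we have $s'_i > K$, so $A_i$ has no point at time zero. By \eqref{eq:moment} and a union bound
over balls, the probability that $(x^\perp/W,n)$ has a predecessor in $A_j$ is at most $Ce^{-cM}$. The same bound holds for the probability
that $(y,n,j)$ is not good. By \eqref{eq:below} and Lemma \ref{lem:levels}(d),
$$ P(\eta_t(x) = 2) \leq p_j(x_1/M)+Ce^{-cM} \leq 2\delta . \qedhere $$
\end{proof}

\section{Extinction of the rare type}
\label{sec:extinction}

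To prove Theorem \ref{th:founder}, we show that type 2 can be present only inside a union of balls that does not percolate. The argument for
type 1 is identical. Since $g_a'(0) = (1-a)/a < 1 = g_a(1)$, there are $0 < \kappa < \kappa' < 1$ and a small $\delta > 0$ such that, for all
$b$ close to $a$,
\begin{equation}
\label{eq:subcritical}
 g_b(u) \leq \kappa u \quad \hbox{and} \quad g_b(1-u) \geq \kappa' \qquad \hbox{for all } u \leq 2\delta .
\end{equation}
Apply Sections \ref{sec:profile} and \ref{sec:comparison} with $g = g_a$ and this $\delta$. For $a_1$ and $a_2$ close to $a$, independently of
$M$, the rates \eqref{eq:model} satisfy \eqref{eq:close} with right side $\gamma/2$.

Let $0 < q \leq \gamma/2\Gamma$. Give type 2 at time zero to the vertices whose last mark before time zero is a birth mark of height at most
$2\Gamma q$. This configuration has the product law with density $q$ and is independent of the marks at positive times. Since
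$\beta_j \geq \gamma$, it is below every $\zeta^j_0$, so no $A_j$ has a point at time zero.

\begin{lemma}
\label{lem:cover}
There are events $E^*(y,r)$, for $y \in \Z^{d+1}$ and integers $r \geq 1$, determined by the marks in the space-time ball $B(y,r)$, such that
$$ \varepsilon_M := \sum_{r \geq 1} r^{d+2}\,\sup_y P(E^*(y,r)) \leq CW^{d+2}e^{-cM} , $$
and such that, if $\eta_t(x) = 2$ and $t \geq M$, then $B((x,t),M)$ is contained in a ball $B(y,r)$ for which $E^*(y,r)$ occurs.
\end{lemma}

\begin{proof}
Let $nM \leq t \leq (n+1)M$ with $n \geq 1$, and consider the space-time box
$$ R = B(x,W) \times [(n-1)M,(n+1)M] . $$
From the marks in $R$, construct the contact process $\xi$ with birth rate $\kappa f_2(\cdot,\cN,\xi)$ and death rate $\kappa'$. It starts with
type 2 everywhere, and type 2 is frozen outside $B(x,W)$. The probability that $x'$ has type 2 after time $s$ is at most
$$ e^{-(\kappa'-\kappa)s} + (\kappa/\kappa')^{(W-|x'-x|)/M} , $$
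since this function is a supersolution of the linear differential inequality satisfied by these probabilities. Adding the expected number of
births at $x$, we see that the event $E'(x,n)$ that $\xi$ has type 2 at $x$ at some time in $[nM,(n+1)M]$ has probability at most $e^{-cM}$.

Suppose that, throughout $R$, the frequency of type 2 in $\eta$ is at most $2\delta$ in all neighborhoods and all members of flanking pairs.
Then $\chi_2 = 0$ in $R$, and \eqref{eq:subcritical} gives $\eta \leq \xi$. So $\eta_t(x) = 2$ implies $E'(x,n)$.

Otherwise, one of these frequencies exceeds $2\delta$ at some $(x',t') \in R$. Choose $n' \in \{n,n+1\}$ with $(n'-1)M \leq t' \leq n'M$, an
even $j$ with $|x'_1/M-s_j| \leq \sigma$, and $y' \in \Z^{d-1}$ within distance one of $z = x'^\perp/W$. By \eqref{eq:below}, (G1) and Lemma
\ref{lem:levels}(d), either $(y',n',j) \in \cD$ or $(z,n')$ has a predecessor in $A_j$. In the latter case, this predecessor lies in one of
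the balls of Proposition \ref{prop:stack}.

Finally, we return to the original units. Map a triple $(y',n',j)$ to a lattice point nearest to $(Ms_j,Wy',Mn')$. This map is at most
two-to-one and expands distances by a factor of at most $W$. The goodness of a triple depends only on the marks within distance $4W$ of its
image. Attach a ball of radius $CW$ to each event $E'(x,n)$ and to each event that a triple is in $\cD$, and a ball of radius $CWr$ to each
event $E(y,r)$ of Proposition \ref{prop:stack}, where $C$ is a large integer. Let $E^*$ be the union of the events attached to a given ball.
The bound on $\varepsilon_M$ follows from Lemma \ref{lem:good} and \eqref{eq:moment}.
\end{proof}

Call $B(y,r)$ active when $E^*(y,r)$ occurs. The next lemma follows Gou\'er\'e's argument for the Boolean model \cite{G}.

\begin{lemma}
\label{lem:boolean}
For large $M$, the probability that the union of the active balls connects $B(y,1)$ to the complement of $B(y,r)$ tends to zero as
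$r \to \infty$, uniformly in $y \in \R^{d+1}$.
\end{lemma}

\begin{proof}
Let $\pi(r)$ be the supremum over $y$ of the probability that active balls of radius at most $r$ connect $B(y,r)$ to the complement of
$B(y,5r)$. This event depends only on the marks in $B(y,7r)$. The probability that an active ball of radius larger than $r$ meets $B(y,50r)$
is at most $C\varepsilon_M/r$. If there is no such ball, a connection at scale $10r$ crosses the spheres of radii $20r$ and $40r$. Each sphere
is covered by a bounded number of balls of radius $r$ centered on it, so we get two independent connections at scale $r$. Hence
$$ \pi(10r) \leq C\,\pi(r)^2 + C\varepsilon_M/r . $$
Since $\pi(1/2) = 0$ and $\varepsilon_M$ is small, induction gives $\pi(r) \leq 20C\varepsilon_M/r$ for $r = 10^k/2$. For these $r \geq 1$, the
probability of a connection from $B(y,1)$ to the complement of $B(y,5r)$ is at most $\pi(r)+C\varepsilon_M/r$, which tends to zero.
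\end{proof}

\begin{proof}[Proof of Theorem \ref{th:founder}]
Under \eqref{eq:model}, a vertex can become type 2 only if it has a type 2 neighbor. A type 2 individual at $(x,t)$ therefore has a line of
type 2 ancestors, with jumps of length at most $M$, going back to time zero. By Lemma \ref{lem:cover}, the active balls connect $(x,t)$ to
time $M$ along this line. By Lemma \ref{lem:boolean}, $P(\eta_t(x) = 2) \to 0$ as $t \to \infty$.

Now let $F \subset \Z^d$ be finite, and let $(\eta^F_t)$ be the process started with type 2 exactly on $F$, built from the same marks. The event
that $\eta_0 = 2$ on $F$ has positive probability and is independent of $(\eta^F_t)$. On this event, $\eta^F_t \leq \eta_t$ for all $t$ by
attractiveness. At time $M$, the process $\eta^F$ has finitely many type 2 individuals, and every later one is connected to one of them by
active balls. By Lemma \ref{lem:boolean}, all components of the union of the active balls are almost surely bounded. So type 2 disappears from
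$\eta^F$ in finite time almost surely on that event, and hence almost surely by independence. Taking $\rho \leq \gamma/2\Gamma$ small enough
completes the proof.
\end{proof}

\end{document}
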